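\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\NN{\mathbb{N}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}

\begin{document}
\title[A short proof of the exponential law for rare events]{A short proof of the exponential law for rare events in alpha-mixing processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadi and Saussol showed that in every $\alpha$-mixing stationary process the normalized hitting time of a rare event is asymptotically exponential, and they described the return time as well. We give a short, self-contained proof of their full theorem.

The usual decomposition of time into many blocks is replaced by two inequalities, which bound the distance to an exponential law by a fraction of itself plus a small error. This also improves their estimate for the hitting time from $12\sqrt d$ to $4d$, with the same small parameter $d$, and yields an explicit estimate for the return time.
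\end{abstract}

\maketitle

\section{Introduction}

How long does a stationary process take to produce a given rare event? Poincar\'e recurrence and ergodicity guarantee that the wait is finite, but they do not give its law. For independent trials the law is geometric, and one expects an exponential limit whenever the process forgets its past. The question can be asked for the hitting time, when the process starts at equilibrium, and for the return time, when it starts inside the event. Haydn \cite{hay} surveys the subject.

Galves and Schmitt \cite{gs} obtained an exponential approximation for $\psi$-mixing systems, with a parameter of the form $\lambda(A)\mu(A)$, and Abadi \cite{aba} carried their method to weaker mixing conditions. Abadi and Saussol \cite{as} reached all $\alpha$-mixing processes, with no assumption on the rate. Their proof tunes an intermediate block length, factorizes the probability of avoiding $A$ over arbitrarily many blocks, sums the errors, and then treats the last incomplete block. For return times they extend a theorem of Haydn, Lacroix and Vaienti \cite{hlv}, using Kac's lemma and Helly's selection principle.

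We prove the same theorem by a more direct study of $H(t)=\mu(\tau_A>t)$.\\
a) There is no intermediate scale and no iteration. We take the exponential that agrees with $H$ at one quantile $m$. Before $m$ we compare the times $t$ and $2t$, and after $m$ the times $t$ and $t-m$. These two comparisons bound the error at all times (Lemma~\ref{lem:key}).\\
b) There is no compactness argument. One averaging step gives the law of the return time, and the same step at time zero gives $\limsup\lambda(A_n)\le1$.\\
c) The estimates are stronger. With $d=2\mu(\tau_A\le n)+\alpha(n)$, the error for the hitting time is at most $4d$, against $12\sqrt d$ in \cite{as}. For the return time, where \cite{as} gives no rate, it is at most $6\sqrt d$.

Several ingredients are borrowed. The approximate identity $H(s+t)\approx H(s)H(t)$ comes from opening a gap, as in \cite{gs,as}. Combining it with a normalization by a quantile is familiar in metastability \cite{cgov} and in the work of O'Brien \cite{ob} and Jakubowski \cite{jak} on stationary maxima; see Condition $B_\infty$ in \cite{djl}. The customary way to conclude from there is to iterate the identity, identify the limit at rational times, and extend by monotonicity. Uniformity then takes a further argument, and no rate results. The link between hitting and return times is the identity behind \cite{hlv} and \cite[Section 5]{as}, and our averaging step is the standard way to recover a monotone function from its primitive.

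The simplification rests on Lemma~\ref{lem:key}, for which we know no earlier source. It is a stability statement for the lack of memory property. Such statements go back to Hoang Huu Nhu \cite{hoang}, who derived the bound $2\sqrt\epsilon$ from the hypothesis $|H(s+t)/H(s)-H(t)|\le\epsilon$; see \cite{av} for sharper results. That conditional hypothesis is stronger than the one available here. Our proof is modelled on the classical treatment of Cauchy's additive equation, where one subtracts the solution that matches at one point, and on the doubling used by Hyers \cite{hy}.

\section{Statement of the results}

We keep the setting of \cite{as}. The alphabet $\A$ is finite or countable, $T$ is the shift on $\Sigma=\A^\NN$, and $\mu$ is a $T$-invariant probability measure on the product $\sigma$-algebra. Write $\F_k^l$ for the $\sigma$-algebra generated by the coordinates $x_k,\ldots,x_l$, and put
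\[
\alpha(g)=\sup\left\{|\mu(B\cap C)-\mu(B)\mu(C)|\colon k\ge0,\ l\ge k+g,\ B\in\F_0^k,\ C\in\F_{k+g}^l\right\}.
\]
The system is $\alpha$-mixing if $\alpha(g)\to0$ as $g\to\infty$. It is then mixing, hence ergodic, so that
\[
\tau_A(x)=\inf\{k\ge1\colon T^kx\in A\}
\]
is almost surely finite when $\mu(A)>0$. We need nothing else from ergodic theory. All target sets below have positive measure, as the statement implicitly requires.

\begin{theorem}[Abadi and Saussol {\cite[Theorem 1]{as}}]\label{thm:main}
Let $(\Sigma,T,\mu)$ be $\alpha$-mixing, and let $A_n\in\F_0^{n-1}$ satisfy
\begin{equation}\label{eq:rare}
\lim_{n\to\infty}\mu(\tau_{A_n}\le n)=0.
\end{equation}
Then there are constants $\lambda(A_n)>0$ with the following properties.
\begin{itemize}
\item The hitting times satisfy
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\left|\mu(\lambda(A_n)\mu(A_n)\tau_{A_n}>t)-e^{-t}\right|=0,
\]
uniformly over any family of sequences for which \eqref{eq:rare} holds uniformly.
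\item For every $s>0$, the return times satisfy
\[
\lim_{n\to\infty}\ \sup_{t\ge s}\left|\lambda(A_n)^{-1}\mu(\lambda(A_n)\mu(A_n)\tau_{A_n}>t\,|A_n)-e^{-t}\right|=0.
\]
\item $\limsup_{n\to\infty}\lambda(A_n)\le1$.
\end{itemize}
\end{theorem}

For $\mu(A)\le1/8$ our constant is
\begin{equation}\label{eq:lambda}
\lambda(A)=\frac{-\ln\mu(\tau_A>m)}{m\,\mu(A)},\qquad
m=\min\{k\ge1\colon\mu(\tau_A>k)\le 3/4\}.
\end{equation}
Larger sets play no role, and for them we put $\lambda(A)=1$. Examples of sequences satisfying \eqref{eq:rare}, cylinders among them, are given in \cite[Section 3]{as}.

\section{Hitting times have almost no memory}

Fix a set $A$. Write $\tau=\tau_A$ and $H(t)=\mu(\tau>t)$ for real $t\ge0$. The function $H$ is non-increasing and equals $1$ on $[0,1)$. The set $T^{-1}\{\tau>t\}$ is the disjoint union of $\{\tau>t+1\}$ and $T^{-1}(A\cap\{\tau>t\})$, so invariance gives
\begin{equation}\label{eq:step}
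H(t)-H(t+1)=\mu(A\cap\{\tau>t\})\le\mu(A).
\end{equation}
The mixing coefficient enters only through the next estimate.

\begin{proposition}\label{pro:memory}
Let $A\in\F_0^{n-1}$ and $d=2\mu(\tau\le n)+\alpha(n)$. Then
\begin{equation}\label{eq:memory}
|H(s+t)-H(s)H(t)|\le d\qquad\text{for all real }s,t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $j=\lfloor s\rfloor$, $k=\lfloor t\rfloor$, $B=\{\tau>j\}$ and $C=T^{-(j+2n)}\{\tau>k\}$. Since $B\in\F_0^{j+n}$ and $C\in\F_{j+2n}^{j+k+3n}$, we have
\[
|\mu(B\cap C)-H(s)H(t)|\le\alpha(n).
\]
Both $B\cap C$ and $\{\tau>s+t\}$ contain $E=\{\tau>j+k+2n\}$. Outside $E$, a point of the first set visits $A$ at a time in $(j,j+2n]$, and a point of the second at a time in $(j+k,j+k+2n]$. By invariance, a visit during $2n$ given consecutive times has probability at most $2\mu(\tau\le n)$. Hence $\mu(B\cap C)$ and $H(s+t)$ both lie between $\mu(E)$ and $\mu(E)+2\mu(\tau\le n)$, and \eqref{eq:memory} follows.
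\end{proof}

\section{Proof of the main theorem}

We first treat the hitting time of a single set.

\begin{theorem}\label{thm:hit}
Let $(\Sigma,T,\mu)$ be $\alpha$-mixing, and let $A\in\F_0^{n-1}$ be such that $d=2\mu(\tau_A\le n)+\alpha(n)\le1/4$. Then $0<\lambda(A)<\infty$ and
\[
\sup_{t\ge0}\left|\mu(\lambda(A)\mu(A)\tau_A>t)-e^{-t}\right|\le4d.
\]
\end{theorem}

The idea is that doubling the time magnifies an early error, while a late error is a damped copy of an earlier one. The largest error must therefore be of order $d$.

\begin{lemma}\label{lem:key}
Let $H\colon[0,\infty)\to[0,1]$ be any non-increasing function satisfying \eqref{eq:memory}. Suppose that $H(m)=e^{-\theta m}\in[\frac58,\frac34]$ for some $m,\theta>0$. Then
\[
\sup_{t\ge0}|H(t)-e^{-\theta t}|\le4d.
\]
\end{lemma}

\begin{proof}
Put $\Delta(t)=|H(t)-e^{-\theta t}|$ and $D=\sup_{t\ge0}\Delta(t)\le1$.
If $t\le m$, then $H(t)+e^{-\theta t}\ge2H(m)\ge\frac54$, so
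\[
\tfrac54\Delta(t)\le|H(t)^2-e^{-2\theta t}|\le \Delta(2t)+d\le D+d.
\]
If $t\ge m$, then $e^{-\theta t}=H(m)e^{-\theta(t-m)}$, so
\[
\Delta(t)\le H(m)\Delta(t-m)+d\le\tfrac34D+d.
\]
Taking the supremum over $t$, we get $\frac54D\le D+d$ or $D\le\frac34D+d$. Either inequality gives $D\le4d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
We have $\mu(A)=\mu(\tau=1)\le d/2\le1/8$. The integer $m$ in \eqref{eq:lambda} exists because $\tau$ is almost surely finite. It satisfies $H(m)\le\frac34<H(m-1)$, so \eqref{eq:step} gives $H(m)\in[\frac58,\frac34]$. Thus $\theta=\lambda(A)\mu(A)$ is positive and finite, and $H(m)=e^{-\theta m}$. By Proposition~\ref{pro:memory}, Lemma~\ref{lem:key} applies, and it remains to note that $\mu(\theta\tau>t)=H(t/\theta)$.
\end{proof}

\begin{remark}
The order $d$ cannot be improved in general. For an independent process and $n=1$ we have $d=2\mu(A)$. Since $H$ jumps by $\mu(A)$ at $t=1$, its uniform distance to any continuous function is at least $d/4$.

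The bound $\lambda(A)\le2$ of \cite{as} also holds for our constant. With $q=H(m)$ we have $-\ln q\le(1-q)/q$ and $1-q\le m\mu(A)$, whence $\lambda(A)\le1/q\le8/5$.
\end{remark}

The passage to return times is Proposition~\ref{pro:return} in the next section, whose proof uses only \eqref{eq:step}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:rare} and mixing, $d_n=2\mu(\tau_{A_n}\le n)+\alpha(n)\to0$. Once $d_n\le1/4$, Theorem~\ref{thm:hit} bounds the first supremum by $4d_n$. This proves the first property, including its uniformity.

Since $\mu(A_n)\le d_n$, we may then apply Proposition~\ref{pro:return} with $\epsilon=4d_n$ and $h=3\sqrt{d_n}$. It bounds the second supremum by $6\sqrt{d_n}$ as soon as $3\sqrt{d_n}\le s$, and it gives $\lambda(A_n)^{-1}\ge1-6\sqrt{d_n}$. The second and third properties follow.
\end{proof}

\section{Hitting and returning: an averaging argument}

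By \eqref{eq:step}, the tail of the return time is a discrete derivative of $H$. Because this tail is monotone, an approximation of $H$ can be differentiated.

\begin{proposition}\label{pro:return}
Let $\lambda>0$ and $\theta=\lambda\mu(A)$, and suppose that $|\mu(\theta\tau_A>t)-e^{-t}|\le\epsilon$ for all $t\ge0$. Let $h\ge\sqrt{2\epsilon+\mu(A)}$. Then $G(t)=\lambda^{-1}\mu(\theta\tau_A>t\,|A)$ satisfies
\[
G(t)\ge e^{-t}-2h\quad(t\ge0),\qquad G(t)\le e^{-t}+2h\quad(t\ge h).
\]
In particular $\lambda^{-1}=G(0)\ge1-2h$.
\end{proposition}

\begin{proof}
By \eqref{eq:step}, $\theta G(\theta v)=H(v)-H(v+1)$. Integrating over $0\le v\le t/\theta$, and using $H=1$ on $[0,1)$, we obtain
\[
\int_0^t\left(G(u)-e^{-u}\right)du=e^{-t}-\int_{t/\theta}^{t/\theta+1}H(v)\,dv.
\]
The last integral lies between $H(t/\theta)-\mu(A)$ and $H(t/\theta)$, so the right side belongs to $[-\epsilon,\epsilon+\mu(A)]$ for every $t\ge0$. Consequently, on any interval of length $h$ in $[0,\infty)$, the averages of $G(u)$ and $e^{-u}$ differ by at most $(2\epsilon+\mu(A))/h\le h$. As $G$ is non-increasing and $e^{-u}$ is $1$-Lipschitz on $[0,\infty)$,
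\begin{align*}
G(t)&\ge\frac1h\int_t^{t+h}G(u)\,du\ge e^{-(t+h)}-h\ge e^{-t}-2h&&(t\ge0),\\
G(t)&\le\frac1h\int_{t-h}^{t}G(u)\,du\le e^{-(t-h)}+h\le e^{-t}+2h&&(t\ge h).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{aba} M. Abadi, \emph{Sharp error terms and necessary conditions for exponential hitting times in mixing processes}, Ann. Probab. \textbf{32} (2004), 243--264.

\bibitem{as} M. Abadi and B. Saussol, \emph{Hitting and returning into rare events for all alpha-mixing processes}, arXiv:1003.4856; Stochastic Process. Appl. \textbf{121} (2011), 314--323.

\bibitem{av} T. A. Azlarov and N. A. Volodin, \emph{Characterization problems associated with the exponential distribution}, Springer, New York, 1986.

\bibitem{cgov} M. Cassandro, A. Galves, E. Olivieri and M. E. Vares, \emph{Metastable behavior of stochastic dynamics: a pathwise approach}, J. Statist. Phys. \textbf{35} (1984), 603--634.

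\bibitem{djl} P. Doukhan, A. Jakubowski and G. Lang, \emph{Phantom distribution functions for some stationary sequences}, Extremes \textbf{18} (2015), 697--725; arXiv:1509.05449.

\bibitem{gs} A. Galves and B. Schmitt, \emph{Inequalities for hitting times in mixing dynamical systems}, Random Comput. Dynam. \textbf{5} (1997), 337--347.

\bibitem{hay} N. Haydn, \emph{Entry and return times distribution}, Dyn. Syst. \textbf{28} (2013), 333--353; arXiv:1306.4475.

\bibitem{hlv} N. Haydn, Y. Lacroix and S. Vaienti, \emph{Hitting and return times in ergodic dynamical systems}, Ann. Probab. \textbf{33} (2005), 2043--2050.

\bibitem{hoang} Hoang Huu Nhu, \emph{An estimate of the stability of a characterization of the exponential law} (in Russian), Litovsk. Mat. Sb. \textbf{8} (1968), no.~1.

\bibitem{hy} D. H. Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

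\bibitem{jak} A. Jakubowski, \emph{Relative extremal index of two stationary processes}, Stochastic Process. Appl. \textbf{37} (1991), 281--297.

\bibitem{ob} G. L. O'Brien, \emph{Extreme values for stationary and Markov sequences}, Ann. Probab. \textbf{15} (1987), 281--291.

\end{thebibliography}

\end{document}
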